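# The price of anytime validity is the logarithm of overfitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koning and van Meer showed that anytime validity is free at one planned sample size. We determine what it costs for a composite null when the stopping rule is not planned. For every dominated i.i.d. null and every exchangeable alternative, a single e-process is within a factor $\min\{T,8V_T+10\}$ of the best e-value for every stopping rule bounded by $T$. Here $V_T$ measures the cumulative overfitting of maximum likelihood in the null. The factor is optimal up to a universal constant. The loss in expected log-evidence is at most $\log\log T+O(1)$ for exponential families with compact convex parameter sets. It equals $\frac12\log T+O(1)$ for Gaussian equivalence testing in dimension at least four, and it can reach $(1-o(1))\log T$. For the $t$-test with effect size $\delta$ it is asymptotic to $\frac{\delta^2}{2+\delta^2}\log\log T$.

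## 1. Introduction

### 1.1 The question

We observe $X_1,X_2,\dots$ and write $X^n=(X_1,\dots,X_n)$. Under the null, the data are i.i.d. with density $p_\theta$, $\theta\in\Theta$, with respect to a $\sigma$-finite measure $\mu$. The map $(\theta,x)\mapsto p_\theta(x)$ is measurable. For a measure $W$ on $\Theta$, put

$$p_\theta(x^n)=\prod_{i\le n}p_\theta(x_i),\qquad r_W(x^n)=\int p_\theta(x^n)\,W(d\theta).$$

Under the alternative $Q$, the sample $X^n$ has a density $q_n$ with respect to $\mu^n$. The main case is exchangeable $Q$, such as an i.i.d. law or a composite alternative equipped with a prior. Stopping times refer to the full data filtration. We use the conventions $a/b=a\cdot(1/b)$ and $0\cdot\infty=0$.

A *design* $(\tau,S)$ is a bounded stopping time $\tau\ge1$ together with an e-value for it: a variable $S\ge0$, determined at time $\tau$, with $\mathbb E_\theta S\le1$ for all $\theta$. A level-$\alpha$ test $\phi$ carried out at time $\tau$ gives the design $(\tau,\phi/\alpha)$.

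An *e-process* is an adapted process $E\ge0$ with $\mathbb E_\theta E_\tau\le1$ for all $\theta$ and all bounded stopping times. This implies validity at all stopping times [14].

Let $E_n^*$ be the log-optimal e-value, or numeraire, at the fixed sample size $n$ [6, 10]. Whenever we use it, we assume it is $Q$-a.s. finite. Following [3], the *price of anytime validity* is

$$\Gamma_T=\inf_{\text{e-processes }E}\ \max_{n\le T}\ \mathbb E_Q\log\frac{E_n^*}{E_n}.$$

### 1.2 What was known

Koning and van Meer [8] show that any one design can be matched exactly by an anytime-valid procedure. They point out that the design must be fixed when the procedure is constructed, and that for composite nulls the result can be trivial before the planned time. The purpose of anytime validity, however, is to avoid fixing the design.

For a simple null, the likelihood ratio is optimal for all designs, so $\Gamma_T=0$ [9]. For composite nulls, the best results I know are the following.

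* **General upper bound.** Averaging the numeraires over time gives $\Gamma_T\le\log(T+1)$ [3, Proposition 1]. This is a Bonferroni correction. The optimal linear growth rate is identified in [13], but that criterion does not detect $\Gamma_T$.
* **Exponential families.** Universal inference [16] has bounded loss against a fixed i.i.d. alternative. Against composite alternatives it typically loses $\frac d2\log n$ in dimension $d$ [7]. Hao and Grünwald [7] conjecture informally that their conditional e-values "almost" form an e-process.
* **Lower bound.** Corenflos [3] proves $\Gamma_T\sim(1-s^2)\log\log T$ for testing $N(\theta,1)$ against Gaussians with unknown mean and variance $s^2<1$. This was the first unbounded lower bound. He suggests that the order $\log\log T$ may extend to group-invariant problems in general, and names the $t$-test.

### 1.3 New results

Let $m_n=\sup_\theta p_\theta(X^n)$. If this is not measurable, use any symmetric measurable upper bound. For exchangeable $Q$, define

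$$V_T=\inf_W v_T(W),\qquad v_T(W)=\sum_{n=1}^T\frac1n\,\mathbb E_Q\log m_n-\mathbb E_Q\log r_W(X^T).$$

The infimum is over priors $W$ such that $\log m_n$ and $\log r_W(X^n)$ are integrable for all $n\le T$. Set $V_T=\infty$ if there is no such prior, or if $Q$ is not exchangeable.

To interpret $V_T$, note that for any constant $h$,

$$V_T=\Lambda_T+\sum_{n=1}^T\frac{\Delta_n}{n},\qquad \Delta_n=\mathbb E_Q\log m_n+nh,\qquad \Lambda_T=\inf_W\mathbb E_Q[-\log r_W(X^T)]-Th. \tag{1}$$

Take $h$ to be the smallest expected log-loss in the null, averaged over the prior on the alternative. Then $\Delta_n$ is the expected amount by which maximum likelihood overfits, and $\Lambda_T$ is a coding redundancy. For i.i.d. $Q$, point masses $W$ show that $\Lambda_T\le0$.

**Theorem 1 (upper bound).** Let $K_T=\min\{T,\,8V_T+10\}$.

**(a)** For each $T$ there is an e-process $E$ such that

$$\mathbb E_Q\big[S/E_\tau\big]\le K_T\quad\text{for every design $(\tau,S)$ with }\tau\le T. \tag{2}$$

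In particular, $\Gamma_T\le\log K_T$. If $\Theta$ is compact metric and $\theta\mapsto p_\theta(x)$ is continuous, one can take $E_n=q_n/(K_T\,r_W)$ for $n\le T$, with a single prior $W$.

**(b)** There is one e-process that satisfies (2) for every $T$, with $K_T$ replaced by $2K_T(2+\log_2K_T)^2$.

**(c)** Let $\mathcal Q$ be a class of alternatives such that $K_T\le K$ for all finite mixtures from $\mathcal Q$. Let $S_1,\dots,S_T$ be any e-values for the sample sizes $1,\dots,T$, and let $w$ be a probability vector. Then one e-process satisfies $\sum_nw_n\mathbb E_Q[S_n/E_n]\le K$ for every $Q\in\mathcal Q$.

No smoothness, convexity or finite dimension is assumed. The competitor in (2) may be tailored to its stopping rule, while $E$ is the same for all rules. Part (c) needs no prior on the alternative.

The theorem also applies to tests. If $\phi$ is any level-$\alpha$ test at any $\tau\le T$, then (2) gives $\mathbb E_Q[\phi\,1\{E_\tau<1/\alpha'\}]\le K_T\alpha/\alpha'$. Hence

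$$Q(E_\tau\ge1/\alpha')\ \ge\ \mathbb E_Q\phi-K_T\,\alpha/\alpha'.$$

**Corollary 2.**

1. Let $Q$ be i.i.d. If $\Delta_n=O(1)$, then $\Gamma_T\le\log\log T+O(1)$. If $\Delta_n=O(n^\gamma)$ with $\gamma>0$, then $\Gamma_T\le\gamma\log T+O(1)$. One may take $\gamma=\frac12$ whenever the empirical process indexed by $\{\log p_\theta\}$ has bounded expected supremum.
2. Let $p_\theta=e^{\theta\cdot t-A(\theta)}$ be a minimal exponential family, with $\Theta$ a compact convex subset of the interior of the natural parameter space. For every mixture $Q$ of i.i.d. laws with $\mathbb E_Q|t(X_1)|^2<\infty$, we have $\Gamma_T\le\log\log T+O(1)$.
3. For testing independence in an $a\times b$ table, put $d=a+b-2$. For every exchangeable $Q$, we have $K_T\le 8d\,(1+2\log(T+1))+10$. So $\Gamma_T\le\log d+\log\log T+O(1)$, uniformly in $Q$.

Theorem 1 cannot be improved, and a classical problem shows this.

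**Theorem 3 (sharpness).** Let $d\ge4$. Test $\{N(\theta,I_d):|\theta|=a\}$ against $N(0,I_d)$. Whenever $a\sqrt T\ge1$,

$$\big|\Gamma_T-\log\min\{T,a\sqrt T\}\big|\le C_d .$$

For the equivalence-testing null $\{|\theta|\ge a\}$ with fixed $a>0$, we have $\Gamma_T=\frac12\log T+O(1)$. Moreover, uniformly in $T\ge1$ and $V\ge1$,

$$\sup\{\Gamma_T:\text{problems with }V_T\le V\}=\log\min\{T,V\}+O(1).$$

This example is finite-dimensional and rotation-invariant, and its numeraire is the likelihood ratio of a maximal invariant. So the $\log\log T$ law does not extend to all group-invariant problems. In infinite dimension, even the Bonferroni bound is attained by a fixed problem.

**Theorem 4 (worst case).** For every $\varepsilon>0$ there are an i.i.d. null and an i.i.d. alternative, with Kullback–Leibler divergence at most $\varepsilon$ per observation from every null law, such that

$$\Gamma_T\ge\log T-2\log\log T-O(1).$$

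For the $t$-test, Corenflos's prediction is correct, and we find the constant. Fix $\delta\ne0$. Let $P_\eta$ be i.i.d. $N(0,e^{2\eta})$, and let $Q_\lambda$ be i.i.d. $N(\delta\sigma,\sigma^2)$ with $\sigma=e^\lambda/\sqrt{1+\delta^2}$. The Haar Bayes factor

$$B_n=\int q_\lambda(X^n)\,d\lambda\Big/\int p_\eta(X^n)\,d\eta$$

is the e-value with the best worst-case growth at each fixed $n$ [6, 12]. Like the sequential $t$-test of [8], it is a martingale in a reduced filtration. General methods for passing to the full filtration are given in [2].

**Theorem 5 ($t$-test).** There is $C=C(\delta)$ such that $B_{n\wedge T}/(C\log T)$ is an e-process in the full filtration for every $T\ge2$. Moreover,

$$\inf_E\max_{n\le T}\sup_\lambda\mathbb E_{Q_\lambda}\log\frac{B_n}{E_n}=\Big(\frac{\delta^2}{2+\delta^2}+o(1)\Big)\log\log T .$$

## 2. A maximal inequality for misspecified posteriors

Let $\pi_n(\theta)=p_\theta(X^n)/r_W(X^n)$ be the posterior density on the null. For a bounded stopping time $\sigma$, summing over the events $\{\sigma=n\}$ gives

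$$\mathbb E_\theta\Big[\frac{q_\sigma(X^\sigma)}{r_W(X^\sigma)}\Big]=\mathbb E_Q[\pi_\sigma(\theta)]. \tag{3}$$

So optional stopping inflates a Bayes factor to the extent that the null posterior moves around under $Q$. That posterior is not a $Q$-martingale. We control it by deleting observations one at a time.

**Proposition 6.** Let $Q$ be exchangeable, $W$ be $\sigma$-finite and $0\le n_0\le T$. Suppose that $\log r_W(X^n)$ is integrable for $n_0\le n\le T$, and that $\log m_n$ is integrable for $n_0<n\le T$. Put

$$c_n=\mathbb E_Q\Big[\frac1n\log m_n-\log r_W(X^n)+\log r_W(X^{n-1})\Big].$$

Then

$$\mathbb E_Q\int\max_{n_0\le n\le T}\pi_n(\theta)\,W(d\theta)\le2+4\sum_{n=n_0+1}^Tc_n .$$

If $W$ is a probability measure and $n_0=0$, the right side is $2+4v_T(W)$.

The proof uses a potential of the kind found in pathwise proofs of Doob's inequality [1]. For other leave-one-out arguments in sequential inference, see [11].

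*Proof.* For $a>0$, consider

$$\psi_a(y)=(a-e^y)_+^2/a-2e^y .$$

This function is continuously differentiable. Its second derivative is $-4e^y+4e^{2y}/a\le0$ when $e^y<a$, and $-2e^y$ when $e^y>a$. So it is concave. For $0<p\le a$ and $p'>0$, the tangent inequality reads

$$\psi_a(\log p')\le\psi_a(\log p)+2p\,(2-p/a)\log(p/p'). \tag{4}$$

Fix $\theta$ and define

$$a_n=\max_{n\le k\le T}\pi_k,\qquad H_n=\frac{(a_n-\pi_n)^2}{a_n}-2\pi_n .$$

Since $a_{n-1}=\max(a_n,\pi_{n-1})$, we have $H_{n-1}=(a_n-\pi_{n-1})_+^2/a_n-2\pi_{n-1}$. By (4),

$$H_{n-1}\le H_n+b_n\log(\pi_n/\pi_{n-1}),\qquad b_n=2\pi_n(2-\pi_n/a_n)\in[0,4\pi_n]. \tag{5}$$

If $\pi_n=0$, the last term is read as $0$. Then (5) still holds, because $H_{n-1}\le a_n=H_n$.

For $i\le n$, let a superscript $(i)$ denote evaluation after swapping $X_i$ and $X_n$. The variables $\pi_n,a_n,H_n,b_n$ are unchanged by this swap. Write $X^{n\setminus i}$ for $X^n$ with $X_i$ deleted. When $\pi_n>0$,

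$$\frac1n\sum_{i=1}^n\log\frac{\pi_n}{\pi_{n-1}^{(i)}}=\frac1n\log p_\theta(X^n)-\log r_W(X^n)+\frac1n\sum_{i=1}^n\log r_W(X^{n\setminus i})\le D_n .$$

Here $D_n$ is the middle expression with $p_\theta(X^n)$ replaced by $m_n$. It does not depend on $\theta$. It is nonnegative, since Hölder's inequality gives

$$\prod_{i=1}^n r_W(X^{n\setminus i})^{1/n}\ge\int p_\theta(X^n)^{(n-1)/n}\,W(d\theta)\ge r_W(X^n)\,m_n^{-1/n}.$$

Averaging (5) over the $n$ swaps therefore yields

$$\frac1n\sum_{i=1}^nH_{n-1}^{(i)}\le H_n+4\pi_nD_n .$$

Integrate with respect to $W$ and $Q$. This is legitimate because $|H_n|\le3\sum_k\pi_k$ and $\int\pi_k\,dW=1$. By exchangeability, $\mathbb E_QD_n=c_n$ and

$$\mathbb E_Q\int H_{n-1}\,dW\le\mathbb E_Q\int H_n\,dW+4c_n .$$

Finally, $H_T=-2\pi_T$ and $H_{n_0}\ge a_{n_0}-4\pi_{n_0}$. Summing over $n$ gives $\mathbb E_Q\int a_{n_0}\,dW\le4-2+4\sum_n c_n$. ∎

## 3. Proof of the upper bound

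Proposition 6 controls (3) on average over the prior. We now find a prior for which the bound holds at every $\theta$. The fixed-point step parallels the construction of Levin's neutral measure [5].

We use the Knaster–Kuratowski–Mazurkiewicz (KKM) lemma. Let $A_\theta$, for $\theta$ in a finite set $F$, be closed subsets of the simplex over $F$. If every $\lambda$ in the simplex lies in some $A_\theta$ with $\lambda_\theta>0$, then the sets have a common point.

We also use a standard form of convex compactness (compare [17]).

**Lemma 7.** On a $\sigma$-finite measure space, let $(\mathcal C_i)$ be convex sets of $[0,\infty]$-valued measurable functions, each closed under a.e. convergence. If every finite subfamily has a common point, so does the whole family.

*Proof.* We may assume the measure is a probability. For finite $F$, put $\mathcal C_F=\bigcap_{i\in F}\mathcal C_i$ and $\gamma_F=\inf_{f\in\mathcal C_F}\int e^{-f}$. Let $\gamma=\sup_F\gamma_F$. Choose increasing sets $F_k$ with $\gamma_{F_k}\ge\gamma-1/k$.

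Call $f\in\mathcal C_{F_k}$ *$k$-good* if $\int e^{-f}\le\gamma+1/k$. If $f$ and $g$ are $k$-good, convexity gives

$$\|e^{-f/2}-e^{-g/2}\|_2^2=\int e^{-f}+\int e^{-g}-2\int e^{-(f+g)/2}\le4/k .$$

So for all sequences of $k$-good functions $f_k$, the functions $e^{-f_k/2}$ have the same $L^2$ limit, say $e^{-f/2}$. For any $i$ we can choose such a sequence inside $\mathcal C_i$. A subsequence converges a.e., so $f\in\mathcal C_i$. ∎

**Proof of Theorem 1(a).** Put

$$G_\theta(W)=\mathbb E_Q\max_{1\le n\le T}\frac{p_\theta(X^n)}{r_W(X^n)}.$$

Fix a finite $F\subset\Theta$. To each prior $\lambda$ on $F$ we attach a prior $W_\lambda$ such that

$$\sum_{\theta\in F}\lambda_\theta\, G_\theta(W_\lambda)\le K_T. \tag{6}$$

If $K_T=T$, take $W_\lambda=\lambda$ and bound the maximum by the sum.

Otherwise choose $W_0$ with $v_T(W_0)\le V_T+\frac1{20}$, and let $W_\lambda=\frac12(\lambda+W_0)$. We have $\frac12r_{W_0}(X^n)\le r_{W_\lambda}(X^n)\le m_n$. So Proposition 6 applies, and $v_T(W_\lambda)\le v_T(W_0)+\log2$. The left side of (6) is at most

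$$2\big(2+4v_T(W_\lambda)\big)\le8V_T+4.4+8\log2\le8V_T+10 .$$

The sets $A_\theta=\{\lambda:G_\theta(W_\lambda)\le K_T\}$ are closed by Fatou's lemma. By (6) they satisfy the KKM condition. Hence some prior $W$ has $G_\theta(W)\le K_T$ for all $\theta\in F$.

Define $E_n=q_n/(K_Tr_W)$ for $n\le T$, and $E_n=E_T$ afterwards. By (3), $E$ is an e-process for each $\theta\in F$. For every design with $\tau\le T$,

$$\mathbb E_Q[S/E_\tau]\le K_T\sum_{n\le T}\int_{\{\tau=n\}}S\,r_W\,d\mu^n=K_T\int\mathbb E_\theta[S]\,W(d\theta)\le K_T .$$

To pass from $F$ to $\Theta$, regard an adapted process as a function on the disjoint union of the sample spaces of the $X^n$, with the measures $\mu^n$. Let $\mathcal C_\theta$ be the set of processes that satisfy (2) and are e-processes for $\theta$. Each $\mathcal C_\theta$ is convex, and is closed under a.e. convergence by Fatou's lemma. We have shown that finite subfamilies intersect. Lemma 7 gives the required process.

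Jensen's inequality, applied to the designs $(n,E_n^*)$, gives $\Gamma_T\le\log K_T$.

In the compact continuous case, the sets $\{W:G_\theta(W)\le K_T\}$ are closed in the weakly compact metrizable space of priors, again by Fatou's lemma. Finite subfamilies intersect, so one prior works for all $\theta$.

**Proof of (b).** Fix $j\ge1$. For each $T$ with $K_T\le2^j$, consider the e-processes that satisfy (2) with constant $2^j$. These sets are nonempty, nested, convex and closed. By Lemma 7 they share an element $E^{(j)}$. If there is no such $T$, put $E^{(j)}=1$. Define

$$E=\sum_{j\ge1}\frac{E^{(j)}}{j(j+1)}.$$

Given $T$, take the least $j\ge1$ with $2^j\ge K_T$. Then $E$ satisfies (2) with constant $2^jj(j+1)\le2K_T(2+\log_2K_T)^2$.

**Proof of (c).** Put $\Psi_Q(E)=\sum_nw_n\mathbb E_Q[S_n/E_n]$. By Lemma 7, it suffices to find, for any $Q_1,\dots,Q_k\in\mathcal Q$ and $\varepsilon>0$, an e-process with all $\Psi_{Q_i}(E)\le K+\varepsilon$.

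Let $\mathcal D\subset[0,\infty)^k$ consist of the vectors that dominate $(\Psi_{Q_i}(E))_i$ for some e-process $E$. This set is convex. For each strictly positive probability vector $\lambda'$, part (a) applied to $\sum_i\lambda'_iQ_i$ gives some $y\in\mathcal D$ with $\lambda'\cdot y\le K$.

Suppose that $\mathcal D$ misses $(-\infty,K+\varepsilon)^k$. Separation gives a probability vector $\lambda$ with $\lambda\cdot y\ge K+\varepsilon$ on $\mathcal D$. Taking $\lambda'_i=(1-t)\lambda_i+t/k$ yields $(1-t)(K+\varepsilon)\le K$. This is false for small $t>0$. ∎

**Proof of Corollary 2.** Part 1 follows from (1) and $\Lambda_T\le0$.

For part 2, we have $\nabla^2A\succeq cI$ on $\Theta$ for some $c>0$. Condition on the i.i.d. component of $Q$. Let $y$ be its mean of $t$, let $\bar t_n$ be the sample mean, and let $\theta^*$ maximize $\theta\cdot y-A(\theta)$ over $\Theta$. Strong concavity gives

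$$\log m_n-\log p_{\theta^*}(X^n)\le n\,|\bar t_n-y|^2/(2c).$$

With $h=-\mathbb E_Q\log p_{\theta^*}(X_1)$, it follows that $\Delta_n\le\mathbb E_Q|t(X_1)|^2/(2c)$. The uniform prior on a minimal $1/T$-net of $\Theta$ gives $\Lambda_T=O(\log T)$. Hence $V_T=O(\log T)$.

For part 3, $Q$ is a mixture of i.i.d. laws by de Finetti's theorem. Let $h$ be the mean, over this mixture, of the sum of the two marginal entropies. Then $\Delta_n/n$ is the expected sum of the Kullback–Leibler divergences of the two empirical marginals from the true ones. Bounding these by $\chi^2$-divergences gives $0\le\Delta_n\le d$.

Uniform priors on the marginals satisfy $r_W(X^T)\ge m_T(T+1)^{-d}$, so $\Lambda_T\le d\log(T+1)$. Thus $V_T\le d\,(1+2\log(T+1))$. ∎

## 4. Lower bounds

Let $I\subset\{1,\dots,T\}$. Let $s_n(\theta)\ge0$ be measurable functions of $(\theta,X^n)$ with $\sum_{n\in I}s_n(\theta)\le1$. Every e-process satisfies

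$$\sum_{n\in I}\mathbb E_\theta[s_n(\theta)E_n]\le1. \tag{7}$$

To see this, stop when the partial sums of $s_n(\theta)$ first exceed $u$, or at $T$ if they never do, and integrate over $u\in(0,1)$. This is the weak duality used in [3, 9]. We apply it when the posterior keeps moving to parameters that it did not favour earlier.

**Lemma 8.** Let $W$ be a prior such that $B_n=q_n/r_W$ is a $Q$-a.s. finite e-value for every $n$. Draw the data from $Q$, and then draw $\theta_n$ from the posterior given $X^n$. Suppose that measurable functions $g_n(\theta)\in(0,1]$ of $(\theta,X^n)$ satisfy, for all $n\in I$,

$$\mathbb E[-\log g_n(\theta_n)]\le C_1,\qquad\sum_{m\in I,\,m<n}\mathbb E\,g_m(\theta_n)\le C_2 .$$

Then $\Gamma_T\ge\log|I|-C_1-2\log(2+C_2)$.

*Proof.* Every e-value $S$ at time $n$ has $\mathbb E_Q[S/B_n]\le1$, so $B_n$ is the numeraire. Put $A_n=\sum_{m\in I,m<n}g_m$ and

$$s_n=\frac1{1+A_n}-\frac1{1+A_n+g_n}\ge\frac{g_n}{(2+A_n)^2}.$$

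The sum of the $s_n$ telescopes and is at most $1$. Let $\rho_n=\int\pi_ns_n\,dW$. Jensen's inequality gives

$$\mathbb E_Q\log\rho_n\ge\mathbb E\log s_n(\theta_n)\ge-C_1-2\log(2+C_2).$$

Integrating (7) over $W$ gives $\sum_{n\in I}\mathbb E_Q[\rho_nE_n/B_n]\le1$. By Jensen's inequality again,

$$\frac1{|I|}\sum_{n\in I}\mathbb E_Q\log\frac{B_n}{E_n}\ge\log|I|+\frac1{|I|}\sum_{n\in I}\mathbb E_Q\log\rho_n .\qquad∎$$

### Proof of Theorem 3

Take $\mu=N(0,I_d)$ and $Y_n=X_1+\dots+X_n$. Then $q_n=1$ and $\log p_\theta(X^n)=\theta\cdot Y_n-n|\theta|^2/2$.

*Upper bound.* For the sphere, $\Delta_n=a\,\mathbb E|Y_n|\le a\sqrt{dn}$. Hence $V_T\le2a\sqrt{dT}$, and Theorem 1 applies.

*Lower bound.* Let $W$ be uniform on the sphere. By symmetry, $\mathbb E_\theta B_n$ is constant on the sphere. Its $W$-average is $1$, so $B_n$ is an e-value. Put

$$\ell=\lceil\sqrt T/a\rceil,\qquad I=\{T,T-\ell,T-2\ell,\dots\}\cap[T/2,T].$$

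Then $|I|\ge\frac14\min\{T,a\sqrt T\}$. Write $\theta=au$ and $\theta_n=au_n$, and set

$$g_n(\theta)=\exp\{-a(|Y_n|-u\cdot Y_n)\}.$$

Under the posterior, $t=1-u_n\cdot Y_n/|Y_n|$ has density proportional to

$$e^{-a|Y_n|t}\,t^{(d-3)/2}\,(2-t)_+^{(d-3)/2}.$$

This is a gamma density times a nonincreasing function. Its mean is therefore at most the gamma mean $(d-1)/(2a|Y_n|)$. So we can take $C_1=(d-1)/2$.

Now let $m=n-j\ell\in I$ with $j\ge1$. We have

$$Y_m=\frac mnY_n+sZ,\qquad s^2=\frac{m(n-m)}n\ge \frac{j\ell}2,$$

where $Z$ is standard normal and independent of $(Y_n,u_n)$. Condition on $Y_n$, $u_n$ and $y=u_n\cdot Y_m$. The projection $z$ of $Y_m$ onto a three-dimensional subspace orthogonal to $u_n$ is then Gaussian with covariance $s^2I_3$.

The event $g_m(\theta_n)>e^{-t}$ forces $|Y_m|<|y|+t/a$, and hence $|z|^2<2|y|t/a+t^2/a^2$. Bounding the density of $z$ by its maximum, this event has conditional probability at most

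$$s^{-3}\big(2|y|t/a+t^2/a^2\big)^{3/2}.$$

Integrate against $e^{-t}\,dt$, and use $|y|\le|Y_m|$ and $1/a\le\sqrt T$. This gives

$$\mathbb E\,g_m(\theta_n)\le C_d'\,s^{-3}(\sqrt T/a)^{3/2}\le C_d''\,j^{-3/2}.$$

These bounds are summable in $j$, so Lemma 8 proves the first claim.

*The null $|\theta|\ge a$.* The same $B_n$ is still an e-value, because it decreases in $|Y_n|$ and $|Y_n|$ increases stochastically with $|\theta|$. So the lower bound persists. Also

$$\log m_n+na^2/2\le a|Y_n|+|Y_n|^2/(2n),$$

so $\Delta_n=O(\sqrt n)$. Corollary 2 gives the upper bound.

*The supremum.* Theorem 1 gives the upper bound. For $V\ge4$, take $d=4$ and $a=V/(4\sqrt T)$, so that $V_T\le V$ and $a\sqrt T=V/4$. For $V<4$, use $\Gamma_T\ge0$. ∎

### Proof of Theorem 4

The posterior in this example is Derrida's random energy model at low temperature [4]. Let $\Phi$ be the standard normal distribution function. For $k\ge k_0$, define

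$$M_k=\lceil e^{2^k/k^2}\rceil,\qquad 1-\Phi(z_k)=1/M_k,\qquad a_k=4z_k2^{-k/2}.$$

Then $z_k^2\sim2^{k+1}/k^2$. Choose $k_0$ so large that $\frac12\sum_ka_k^2\le\varepsilon$ and $z_k^2\ge2^k/k^2\ge1$ for all $k\ge k_0$.

One observation is an array indexed by the pairs $(k,j)$ with $k\ge k_0$ and $j\le M_k$. Under the alternative its entries are independent standard normals, and we take this law as $\mu$. A null parameter is a sequence $\theta=(j_k)$, which shifts entry $(k,j_k)$ by $a_k$ for each $k$. Each null law is equivalent to $\mu$, with divergence $\frac12\sum_k a_k^2$.

Let $W$ be the product of uniform priors. Permutations within the blocks preserve $W$ and $Q$ and act transitively on $\Theta$. As before, $B_n$ is therefore an e-value.

Given a large $T$, choose $k$ with $2^{k+1}\le T<2^{k+2}$. Put $N=2^k$, $M=M_k$, $z=z_k$ and

$$I=\{N,N+k^2,N+2k^2,\dots\}\cap[N,2N].$$

Let $Z_n^j$ be the sum of the first $n$ entries at position $(k,j)$, divided by $\sqrt n$. Define the gaps

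$$R_n^j=z(z-Z_n^j),\qquad R_n=\min_jR_n^j .$$

The posterior probability that $j_k=j$ is proportional to $e^{-bR_n^j}$, where $b=4\sqrt{n/N}\in[4,6]$. Take $g_n(\theta)=\exp\{-(R_n^{j_k})_+\}$, and let $J$ be the $k$th coordinate of $\theta_n$.

The Gaussian hazard rate is increasing, and at $z$ it lies in $[z,2z]$. Also, $\Phi$ is log-concave. For $t\ge0$ these facts give

$$M\,Q(R_n^j\le-t)\le e^{-t},\qquad M\,Q(R_n^j\le t)\le e^{2t},\qquad Q(R_n>t)=\Phi(z-t/z)^M\le e^{-t}. \tag{8}$$

For the last bound, note that the concave function $t\mapsto M\log\Phi(z-t/z)$ has derivative at most $-1$ at $t=0$.

The posterior weight of $j$ is at most $e^{-b(R_n^j-R_n)}$. By Jensen's inequality, the posterior mean of $(R_n^J)_+$ is at most

$$\log\Big(1+e^{bR_n}\sum_{j:R_n^j>0}e^{-3R_n^j}\Big)\le6(R_n)_++\log\Big(1+\sum_{j:R_n^j>0}e^{-3R_n^j}\Big).$$

By (8), $\mathbb E(R_n)_+\le1$, and the sum has mean at most $\int_0^\infty3e^{-3t}e^{2t}\,dt=3$. So we can take $C_1=6+\log4$.

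Let $m=n-ik^2\in I$ and $c=\sqrt{m/n}$. Then

$$R_m^J=z^2(1-c)+cR_n^J+z\sqrt{1-c^2}\,\xi,$$

where $\xi$ is standard normal and independent of $R_n^J$. The first bound in (8) gives $\mathbb Ee^{-cR_n^J/2}\le2$. Also $1-c\ge ik^2/(4N)$. Therefore

$$\mathbb E\,g_m(\theta_n)\le\mathbb Ee^{-R_m^J/2}\le2e^{-z^2(1-c)/4}\le2e^{-i/16}.$$

Lemma 8 now gives $\Gamma_T\ge\log(N/k^2)-O(1)=\log T-2\log\log T-O(1)$. ∎

## 5. The $t$-test: proof of Theorem 5

Let $W$ be Lebesgue measure on $\eta\in\mathbb R$. Put $U_n=\sum_{i\le n}X_i^2$ and $Y_n=\sum_{i\le n}X_i$. Write $\pi_n$ and $\tilde\pi_n$ for the flat-prior posterior densities of $\eta$ and $\lambda$. Multiplying the data by $e^c$ translates both densities by $c$. Set

$$\beta=1+\delta^2/2,\qquad\kappa=1-1/\beta=\frac{\delta^2}{2+\delta^2},\qquad L=\log\log T .$$

**Step 1: the Haar Bayes factor.** For a stopping time $\tau\le T$, the computation in (3) and scaling give

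$$\mathbb E_{P_\eta}B_\tau=\int\mathbb E_{Q_\lambda}\pi_\tau(\eta)\,d\lambda\le\mathbb E_{Q_0}\int\max_{1\le n\le T}\pi_n(\eta')\,d\eta' .$$

Apply Proposition 6 with $n_0=1$. Here $r_W(X^n)=\frac12\Gamma(n/2)(\pi U_n)^{-n/2}$ and $m_n=(2\pi eU_n/n)^{-n/2}$, where $\Gamma(\cdot)$ is the gamma function. Stirling's formula gives

$$c_n=-\frac12+\frac{n-1}2\,\mathbb E_{Q_0}\log\frac{U_n}{U_{n-1}}+O(1/n).$$

We have $\log(U_n/U_{n-1})\le X_n^2/U_n+X_n^4/U_{n-1}^2$. The first term has mean $1/n$. The second has mean $O(n^{-2})$ for $n\ge6$, by comparison with a central chi-square variable. The finitely many remaining $c_n$ are finite. So $c_n=O(1/n)$, which proves the first claim.

**Step 2: local form of the posteriors.** From now on, "with high probability" means with $Q_0$-probability tending to $1$ as $T\to\infty$, uniformly over each single $n\in[\log T,T]$. Define

$$f_n(u)=n^{-1/2}\pi_n(u/\sqrt n),\qquad\tilde f_n(u)=n^{-1/2}\tilde\pi_n(u/\sqrt n).$$

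Fix $\varepsilon\in(0,1)$. We claim that, with high probability,

$$|\log f_n(u)+u^2|\le\varepsilon L\quad\text{and}\quad|\log\tilde f_n(u)+\beta u^2|\le\varepsilon L\qquad\text{for all }|u|\le3\sqrt L. \tag{9}$$

Up to constants, the two log-likelihoods are

$$-n\eta-\tfrac12U_ne^{-2\eta}\qquad\text{and}\qquad-n\lambda-\tfrac{1+\delta^2}2U_ne^{-2\lambda}+\delta\sqrt{1+\delta^2}\,Y_ne^{-\lambda}.$$

At $0$, their first derivatives are $O_P(\sqrt n)$. Their second derivatives are $-2n+O_P(\sqrt n)$ and $-2\beta n+O_P(\sqrt n)$. Their third derivatives are $O_P(n)$ near $0$. Since $n\ge e^L$, the log-likelihood ratios relative to $0$ are $-u^2+O_P(\sqrt L)$ and $-\beta u^2+O_P(\sqrt L)$, uniformly on $|u|\le3\sqrt L$.

The integrals of the two likelihood ratios over this range of $u$ are thus $e^{O_P(\sqrt L)}$. For the tails, substitute $w=e^{-u/\sqrt n}$. Each integrand becomes a multiple of a log-concave function $w^{n-1}e^{-b_1w^2+b_2w}$ with $b_1>0$. With high probability, its values at the two ends of the range are less than $e^{-1}$ times its value $\sqrt n$ at $w=1$. By log-concavity, the tails then contribute $O(\sqrt L)$. This proves (9).

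**Step 3: upper bound.** We mix over scales in the manner of Robbins [15]. Let $\chi$ be the probability density

$$\chi(t)=\frac{\omega_T}{(|t|+1/T)(1+|t|)},\qquad\text{for which }\omega_T\ge \tfrac14e^{-L}.$$

Define

$$E_n=\inf_\eta\frac{\frac12q_\eta(X^n)+\frac12\int q_{\eta+t}(X^n)\chi(t)\,dt}{p_\eta(X^n)}.$$

This is measurable by continuity in $\eta$. Under each $P_\eta$ it is bounded by a likelihood ratio martingale, so it is an e-process.

Write $\eta=u/\sqrt n$, and restrict the integral to $|\eta+t|\le n^{-1/2}$. There $\chi(t)\ge\omega_T\sqrt n\,(2+|u|)^{-2}$. On the event (9) we obtain, for some $c=c(\delta)>0$,

$$\frac{E_n}{B_n}\ge c\,\inf_u\frac{\max\{\tilde f_n(u),\ e^{-(1+\varepsilon)L}(2+|u|)^{-2}\}}{f_n(u)}.$$

There are three ranges of $u$.

* If $u^2\le L/\beta$, the first term makes the ratio at least $e^{-(\beta-1)u^2-2\varepsilon L}\ge e^{-(\kappa+2\varepsilon)L}$.
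* If $L/\beta\le u^2\le9L$, the second term makes it at least $e^{-(\kappa+2\varepsilon)L}(2+3\sqrt L)^{-2}$.
* If $u^2>9L$, concavity of $\log f_n$ and (9) give $\log f_n(u)\le\varepsilon L-2\sqrt L\,|u|$. For large $T$, the second term makes the ratio at least $1$.

So $\log(B_n/E_n)\le(\kappa+3\varepsilon)L$ with high probability.

Now average $E$ with two e-processes from Step 1, those for the horizons $T$ and $\lceil\log T\rceil$. The first caps the loss at $L+O(1)$ on the exceptional event. The second makes the loss $O(\log L)$ for $n\le\log T$. All three processes are scale-invariant. Hence the average has expected loss at most $(\kappa+3\varepsilon+o(1))L$ for every $n\le T$ and every $\lambda$.

**Step 4: lower bound.** We adapt the stopping rule of [3]. Let $\hat\lambda_n$ be the maximum likelihood estimator in the alternative family. The number $e^{-\hat\lambda_n}$ is the positive root of a quadratic, so $\hat\lambda_n$ is a smooth function of $(Y_n/n,U_n/n)$. Its linearization under $Q_0$ is centred with variance $1/(2\beta n)$.

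The vector $(X_1,X_1^2)$ has exponential moments near the origin. So, outside an event of probability $O(e^{-c'n^{1/3}})$, the sample means are within $n^{-1/3}$ of their expectations. In that case $\sqrt n\,\hat\lambda_n$ is within $O(n^{-1/6})$ of its linearization. Chernoff's bound for the linear term gives, for fixed $x>0$ and uniformly in $n\ge\log T$,

$$Q_0\big(\sqrt n\,|\hat\lambda_n|>x\sqrt{L/\beta}\big)\le e^{-(x^2-o(1))L}. \tag{10}$$

Fix an integer $D>100/\varepsilon^2$. Let $I$ consist of the times $\lceil\log T\rceil D^i\le T$, $i\ge0$, so that $\log|I|=L+O(1)$. Put $z=(1+\varepsilon)\sqrt{L/\beta}$ and define

$$J_n=\hat\lambda_n+n^{-1/2}[z,z+1],\qquad s_n(\eta)=\frac12\,1\Big\{\eta\in J_n\setminus\bigcup_{m\in I,\,m<n}J_m\Big\}+\frac1{2|I|}.$$

These weights sum to at most $1$. Let $\rho_n=\int\pi_ns_n\,d\eta$.

By (10) and a union bound, with high probability $\sqrt m\,|\hat\lambda_m|\le(1+\varepsilon/2)\sqrt{L/\beta}$ for all $m\in I$. Then

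$$\sqrt m\,J_m\subset[\varepsilon/2,\,5]\cdot\sqrt{L/\beta},$$

and the intervals $J_m$ are disjoint by the choice of $D$. For each single $n$, (10) also gives $\sqrt n\,J_n\subset[0,(1+2\varepsilon)\sqrt{L/\beta}]$ with high probability. Together with (9), this shows that with high probability

$$\rho_n\ge\tfrac12\exp\{-(1+2\varepsilon)^2L/\beta-\varepsilon L\}.$$

We always have $|I|\rho_n\ge\frac12$. Hence, uniformly over $n\in I$,

$$\mathbb E_{Q_0}\log(|I|\rho_n)\ge(\kappa-9\varepsilon-o(1))L. \tag{11}$$

It remains to handle the improper prior. Let $\rho_n^A=\int_{-A}^A\pi_ns_n\,d\eta$, and let $E$ be any e-process. Integrate (7) over $|\eta|\le2A$ and use $r_W=\int q_\lambda\,d\lambda/B_n$. This gives

$$\sum_{n\in I}\frac1{2A}\int_{-A}^A\mathbb E_{Q_\lambda}\big[\rho_n^{2A}E_n/B_n\big]\,d\lambda\le2 .$$

For $|\lambda|\le A$, scaling shows that $\rho_n^{2A}$ under $Q_\lambda$ stochastically dominates $\rho_n^A$ under $Q_0$. By Jensen's inequality,

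$$\max_{n\le T}\sup_\lambda\mathbb E_{Q_\lambda}\log\frac{B_n}{E_n}\ge\frac1{|I|}\sum_{n\in I}\mathbb E_{Q_0}\log(|I|\rho_n^A)-\log2 .$$

The explicit form of $\pi_n$ and the bound $s_n\ge1/(2|I|)$ show that $\log\rho_n^1$ is integrable. So we may let $A\to\infty$ by monotone convergence. Applying (11) and letting $\varepsilon\to0$ completes the proof. ∎

## 6. Scope

Theorem 1 is sharp over all problems with a given bound on $V_T$, but it need not be sharp for an individual problem. For example, a simple null has price zero. Its prior is obtained from a fixed-point argument, and no efficient general algorithm is claimed. The e-processes for the $t$-test are given by explicit formulas.

## References

1. B. Acciaio, M. Beiglböck, F. Penkner, W. Schachermayer, J. Temme. A trajectorial interpretation of Doob's martingale inequalities. *Ann. Appl. Probab.* 23, 2013.
2. Y. J. Choe, A. Ramdas. Combining evidence across filtrations. arXiv:2402.09698.
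3. A. Corenflos. An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874, 2026.
4. B. Derrida. Random-energy model: an exactly solvable model of disordered systems. *Phys. Rev. B* 24, 1981.
5. P. Gács. Uniform test of algorithmic randomness over a general space. *Theoret. Comput. Sci.* 341, 2005.
6. P. Grünwald, R. de Heide, W. Koolen. Safe testing. *J. R. Stat. Soc. B* 86, 2024.
7. Y. Hao, P. Grünwald. E-values for exponential families: the general case. arXiv:2409.11134.
8. N. W. Koning, S. van Meer. Anytime validity is free: inducing sequential tests. arXiv:2501.03982.
9. W. Koolen, P. Grünwald. Log-optimal anytime-valid e-values. *Int. J. Approx. Reason.* 141, 2022.
10. M. Larsson, A. Ramdas, J. Ruf. The numeraire e-variable and reverse information projection. *Ann. Statist.* 53, 2025.
11. T. Manole, A. Ramdas. Martingale methods for sequential estimation of convex functionals and divergences. *IEEE Trans. Inf. Theory* 69, 2023.
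12. M. F. Pérez-Ortiz, T. Lardy, R. de Heide, P. Grünwald. E-statistics, group invariance and anytime-valid testing. *Ann. Statist.* 52, 2024.
13. A. Ram, A. Ramdas. The optimal betting wealth growth rate. arXiv:2604.25280, 2026.
14. A. Ramdas, J. Ruf, M. Larsson, W. Koolen. Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.
15. H. Robbins. Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* 41, 1970.
16. L. Wasserman, A. Ramdas, S. Balakrishnan. Universal inference. *Proc. Natl. Acad. Sci.* 117, 2020.
17. G. Žitković. Convex compactness and its applications. *Math. Financ. Econ.* 3, 2010.
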